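\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ptau}{{}^{\mf p}\tau}
\newcommand{\pH}{{}^{\mf p}\mc H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\av}{av}
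\DeclareMathOperator{\J}{J}

\begin{document}
\title{Compactified Prym fibrations without Fourier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Larsen's theorem on good compactified Prym fibrations: the comparison with the cohomology of the inertia stack of the dual, the motivic decomposition, and the multiplicativity of the perverse filtration. No Poincar\'e sheaf, derived equivalence or Riemann-Roch theorem is used.

The proof rests on the action of the Prym group scheme. We show that the refined self-intersection of a fiber is algebraically equivalent to a combination of closed orbits, and deduce the first two statements. The third follows from a degree bound for a Koszul complex of differential forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
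Consider a family of integral, locally planar curves whose relative compactified Jacobian has smooth total space. Using Arinkin's Fourier-Mukai transform \cite{Ari}, Maulik-Shen-Yin \cite{MSY1} proved that the perverse filtration of this fibration is multiplicative, and that the decomposition theorem lifts to relative Chow motives, as conjectured by Corti-Hanamura \cite{CH}. Larsen \cite{Lar} extended both results to a class of compactified Prym fibrations modeled on the $\mathrm{SL}_n$ Hitchin system, and added a comparison of cohomology groups in the spirit of Hausel-Thaddeus \cite{HT}. Wen \cite{Wen} independently used a similar method for the Hitchin system itself.

For Pryms the dual fibration is a stack and the direct image has summands with proper support, which makes the Fourier argument long. It requires Riemann-Roch for singular quotient stacks, a derived equivalence for Pryms, support estimates for convolution kernels, and a comparison between the Poincar\'e sheaves of nodal curves and of their normalizations. Here we prove the same theorem directly from the group action on the fibers.

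\subsection{Main theorem} \label{subsec: main}
Let $B$ be a smooth connected quasiprojective complex variety, and $X \to B$ a flat projective family of integral curves with planar singularities. Let $C$ be a smooth projective curve of genus at least 2, and $c: X \to C \times B$ a finite flat $B$-morphism of degree $n$. Write $N := \overline{\J}{}^0(X/B)$. The \textit{compactified Prym fibration} $\pi: M \to B$ is the fiber over $\mc O_C$ of the norm map
$$N \to \J^0(C), \qquad F \mapsto \det(c_*F) \otimes \det(c_* \mc O)^{-1}.$$
The group $\Gamma := \J^0(C)[n]$ acts on $M$ by tensor product. The inertia stack of $M^\vee := [M/\Gamma]$ has cohomology
$$H^*(IM^\vee, \BC) = \bigoplus_{\gamma \in \Gamma} H^*(M^\gamma, \BC)^\Gamma.$$

For $\gamma \in \Gamma$, put $B_\gamma := \pi(M^\gamma)$, and let $\kappa = \langle \gamma, - \rangle$ be the character of $\Gamma$ given by the Weil pairing. A subscript $\kappa$ denotes an isotypic component. Let $\delta(x)$ be the delta invariant of the curve $X_x$. Following \cite[Definition 2.9]{Lar}, we call $\pi$ \textit{good} if for every $\gamma$ and every component $Z$ of $B_\gamma$:
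\begin{enumerate}
\item $M$ and $B_\gamma$ are smooth, and $M^\gamma \to B_\gamma$ is flat;
\item the support of each simple summand of $(R\pi_* \BC_M)_\kappa$ is a component of $B_\gamma$, and $\delta(x) \ge \codim Z$ for general $x \in Z$;
\item $X_x$ is at worst nodal for general $x \in Z$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 0.1]{Lar}}] \label{thm: main}
Suppose that $\pi: M \to B$ is good.\\
(a) The complex mixed Hodge structures $H^*(M, \BC)$ and $H^*(IM^\vee, \BC)$ agree up to Tate twists. More precisely, for all $\gamma$ and $k$,
$$H^k(M, \BC)_\kappa \cong \bigoplus_Z H^{k-2d_Z}(M^\gamma|_Z, \BC)^\Gamma(-d_Z),$$
where $Z$ runs over the components of $B_\gamma$ and $d_Z := \codim Z$.\\
(b) The diagonal in $\CH_{\dim M}(M \times_B M)_\BQ$ is a sum of orthogonal projectors whose realizations are the shifted perverse cohomology sheaves of $R\pi_* \BQ_M$.\\
(c) The perverse filtration on $H^*(M, \BC)$ satisfies $P_i \cup P_j \subset P_{i+j}$.
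\end{thm}

\begin{rmk}
Our proofs of (b) and (c) use no part of goodness except the smoothness of $M$. They apply to every $\delta$-regular fibration in the sense of Definition \ref{defn: regular}, whatever its supports.
\end{rmk}

\begin{rmk}
In \cite{Lar}, parts (b) and (c) are deduced from three properties of particular Fourier projectors \cite[Theorem 2.24]{Lar}. Our projectors have the first two (Remark \ref{rmk: characters}). The third is an identity expressing multiplicativity. We prove it in $D^b_c(B)$ (Theorem \ref{thm: mult}), which gives (c), and do not claim it modulo rational equivalence.
\end{rmk}

\subsection{Approach}
Let $h$ be the relative dimension of $\pi$, let $Z \subset B$ be a subvariety of codimension $d$, and let $x \in Z$ be general. As in de Cataldo-Migliorini \cite{dCM2}, the summands of $R\pi_*\BQ_M$ with support $Z$ are detected by the intersection form of the fiber $M_x$. On a resolution $Y_x$ of $M_x$, this form is given by a cycle of dimension $h-d$ on $Y_x \times Y_x$. Our main observation is that this cycle can be moved, by an algebraic equivalence, to one that is stable under the Prym group. By the Severi inequality no orbit has dimension less than $h-d$. So the cycle is a combination of closed orbits, and these are abelian varieties.

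This reduces (b) to known facts about abelian varieties. We obtain projectors by inverting a matrix of intersection numbers, as \cite{dCM1} does for semismall maps. We extend them from the general point of $Z$, as \cite{ACLS} does for full support, and lift them to Chow groups by Kimura's nilpotence theorem. (For a different treatment of proper supports in the $\mathrm{GL}_n$ Hitchin system, see \cite{MSY2}.) The same observation reproves Ng\^o's support theorem \cite{Ngo} in our setting. Part (a) then follows by Ng\^o's strategy of comparing two complexes at one general point. The comparison map is a version of the endoscopic correspondence of \cite{Yun, MS1}.

For (c) the closest work is that of Wang-Wang-Yu \cite{WWY}, who prove multiplicativity for Ng\^o fibrations with $\dim M = 2\dim B$. They combine Ng\^o's freeness property with a hard Lefschetz bound on stalks, and we use the same two local facts. They pass from stalks to $B$ by obstruction theory for filtered modules in stable $\infty$-categories. We replace that step by one explicit double complex, a sheaf version of the Cartan model.

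\subsection{Plan of the paper}
In \S \ref{sec: forms} we compute the intersection form. In \S \ref{sec: Prym} we return to Pryms and prove (a). Parts (b) and (c) are proved in \S \ref{sec: projectors} and \S \ref{sec: mult}. No result of \cite{Lar} is used.

\section{Intersection forms} \label{sec: forms}
In \S \ref{subsec: background} we fix the setting and list the general results we need. We compute the intersection form in \S \ref{subsec: orbits} and relate it to the decomposition theorem in \S \ref{subsec: supports}. Varieties are complex and quasiprojective, and points are closed. Chow groups and cohomology have rational coefficients unless stated otherwise.

\subsection{Background and definitions} \label{subsec: background}
Let $G \to B$ be a smooth commutative group scheme with connected fibers. Each $G_x$ is an extension of an abelian variety $A_x$ by a connected affine group $R_x$. Put $a(x) := \dim A_x$ and $b := \dim B$.

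\begin{defn} \label{defn: regular}
A \textit{$\delta$-regular fibration} is a flat projective morphism $\pi: M \to B$ of smooth varieties, with $B$ connected and fibers of pure dimension $h$, together with an action of such a $G$ on $M$. We require that all stabilizers be affine, and that for each $d$ the set $\{x : a(x) \le h-d\}$ lie in a closed subset of codimension at least $d$.
\end{defn}

This is a variant of the notion in \cite[\S 7]{Ngo}; we do not require $\dim G_x = h$. We write
$$K := R\pi_* \BQ_M, \qquad K_{\le i} := \ptau_{\le i+b} K, \qquad K_{>i} := \ptau_{>i+b}K,$$
so that $P_iH^*(M)$ is the image of $H^*(B, K_{\le i})$. We use the decomposition theorem and relative hard Lefschetz \cite{BBD} freely.

For smooth varieties $Y, Y'$ proper over $B$, let $\Corr^k_B(Y,Y') := \CH_{\dim Y' - k}(Y \times_B Y')$. Such a correspondence induces a morphism of degree $2k$ between the direct images of $\BQ_Y$ and $\BQ_{Y'}$, compatibly with composition \cite{CH}. Where $Y$ and $Y'$ are smooth over a smooth subvariety of $B$, the restriction $\alpha \mapsto \alpha_x$ to a fiber respects composition and computes the map on stalks. We also use the following results.
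\begin{enumerate}
\item[(F1)] A degree 0 self-correspondence of a smooth projective variety is nilpotent if it is algebraically trivial \cite{Voe, Voi1}. It is also nilpotent if it is homologically trivial and the variety is a disjoint union of abelian varieties \cite[Proposition 7.5, Example 9.1]{Kim}.
\item[(F2)] Let $\mc Y \to U$ be smooth and projective, with $U$ smooth and connected. The points over which a given class in $\CH_*(\mc Y)$ restricts to zero form a countable union of closed subsets. If this union is $U$, the class vanishes over a dense open subset. Moreover, an algebraic class in the cohomology of a very general fiber has finite monodromy orbit, and the average of the orbit comes from $\CH_*(\mc Y)$. These are the usual consequences of the countability of Hilbert schemes; see \cite[\S 3.1]{Voi2}.
\item[(F3)] Suppose a connected algebraic group acts faithfully on a normal quasiprojective variety. Then the variety maps equivariantly to the quotient of the Albanese variety of the group by a finite subgroup. This goes back to Nishi and Matsumura; see \cite[Theorem 2]{Bri}.
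\end{enumerate}

\subsection{Closed orbits} \label{subsec: orbits}
Let $\pi$ be a $\delta$-regular fibration, and fix an irreducible closed subset $Z \subset B$ of codimension $d$. Let $f: Y \to M$ be the functorial resolution of $\pi^{-1}(Z)_{\mathrm{red}}$ \cite[Theorem 3.36]{Kol}. By flatness, $Y$ has pure dimension $b+h-d$. Since the resolution commutes with smooth morphisms, the action of $G$ lifts to $Y$, as does any automorphism of $M$ over $B$. The graph of $f$ gives $f^* \in \Corr^0_B(M,Y)$ and $f_* \in \Corr^d_B(Y,M)$, and we put
$$\beta := f^* \circ f_* \in \Corr^d_B(Y,Y).$$

Let $x \in Z$ be general. Write $A := A_x$ and $a := a(x)$, so that $a \ge h-d$. The fiber $Y_x$ is smooth and projective of pure dimension $h$. Denote its components by $Y_s$, $s \in S$.

Since stabilizers are affine, every $G_x$-orbit in $Y_x$ or $Y_x \times Y_x$ has dimension at least $a$, and every closed orbit is a quotient of $A$ by a finite subgroup. Choosing a point $y_s$ on a closed orbit in each $Y_s$, we get
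$$o: A \times S \to Y_x, \qquad (\bar g, s) \mapsto g y_s.$$
The maps $o^*$ and $o_*$ on cohomology do not depend on the $y_s$, because all orbit maps $G_x \to Y_s$ are homotopic and $H^*(A) \to H^*(G_x)$ is injective.

By (F3) there are an integer $r > 0$ and morphisms $\phi_s: Y_s \to A$ with
\begin{equation} \label{eq: phi}
\phi_s(gy) = r\bar g + \phi_s(y).
\end{equation}
They define $\phi: Y_x \to A \times S$, and $\phi \circ o$ is multiplication by $r$ up to translations. Thus on $H^k(A \times S) = H^k(A) \otimes \BQ^S$ we have
\begin{equation} \label{eq: retraction}
o^* \phi^* = r^k, \qquad \phi_* o_* = r^{2a-k}.
\end{equation}
In particular $o^*$ is surjective and $o_*$ is injective.

\begin{prop} \label{prop: orbits}
The class $\beta_x \in \CH_{h-d}(Y_x \times Y_x)$ is algebraically equivalent to a linear combination of closed $G_x$-orbits. Consequently it acts on $H^*(Y_x)$ by
\begin{equation} \label{eq: beta}
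\beta_x = o_* \circ (1 \otimes \mu) \circ o^*
\end{equation}
for some $\mu \in \End(\BQ^S)$, and $\mu = 0$ unless $a = h-d$.
\end{prop}

\begin{proof}
Let $W := Y \times_M Y$, let $E$ be the pullback of $T_M$ to $W$, and let $\mf C \subset E$ be the normal cone of $W$ in $Y \times Y$. By definition $\beta = \Delta_M^![Y \times Y]$ is the intersection of $[\mf C]$ with the zero section. As $x$ is general, $\mf C$ is flat over $Z$ near $x$. So by \cite[Proposition 3.3]{Ful}, $\beta_x$ is the pushforward to $Y_x \times Y_x$ of
$$c_{\mathrm{top}}(\mc Q) \cap [\overline{\mf C_x}] \in \CH_{h-d}(\BP(E_x \oplus 1)),$$
where $\mc Q$ is the universal quotient bundle.

Let $H$ be the group of sections of $G$ over $\Spec \mc O_{B,x}/\mf m_x^2$. It is an extension of $G_x$ by a vector group, so it is connected and commutative with abelian quotient $A$. It acts on $W_x$ through $G_x$, and on $T_M|_{M_x}$ by differentials, hence on $E_x$. Each element of $H$ extends to an \'etale local section of $G$. This section acts compatibly on $Y$ and $M$, and so preserves $\mf C$. Therefore the irreducible components of $\mf C_x$ are $H$-stable.

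By Lemma \ref{lem: invariant} below, $\beta_x$ is algebraically equivalent to a combination of $G_x$-stable subvarieties of dimension $h-d \le a$. Such a subvariety exists only if $h-d = a$, and it is then a closed orbit. Finally, a closed orbit in $Y_s \times Y_t$ is, as a correspondence, a multiple of the pullback along an orbit map $A \to Y_s$ followed by the pushforward along an orbit map $A \to Y_t$. This gives (\ref{eq: beta}).
\end{proof}

The next lemma adapts a standard argument for solvable linear groups (cf.\ \cite{FMSS}).

\begin{lem} \label{lem: invariant}
Let $H$ be a connected commutative algebraic group with abelian quotient $A = H/R$. Let $\mc W$ be a projective $H$-scheme with a morphism to $A$ satisfying (\ref{eq: phi}). Modulo algebraic equivalence, the span of the $H$-stable subvarieties of $\mc W$ is preserved by the Chern classes of $H$-equivariant vector bundles.
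\end{lem}

\begin{proof}
These spans are preserved by equivariant flat pullback and proper pushforward. By the definition of Chern classes through projective bundles \cite[\S 3.1--3.2]{Ful}, it is enough to treat $c_1(L) \cap [V]$, where $V$ is an integral scheme satisfying the hypotheses and $L$ is an equivariant line bundle.

Pull $V$ back along $r: A \to A$, take an irreducible component, and normalize. After this finite cover, $V$ is normal and has an equivariant morphism $\varphi$ to $H/R$. Thus $V = H \times^R F$, where $F := \varphi^{-1}(0)$ is a normal projective variety. Choose an $R$-linearized ample bundle $L'$ on $F$ such that $L'$ and $L|_F \otimes L'$ have nonzero sections. Since $R$ is commutative, both spaces of sections contain an eigenvector. The ratio of two such is a rational section of $L|_F$ on which $R$ acts by a character $\chi$. It extends to an $H$-invariant rational section of $L \otimes \varphi^* L_\chi^{-1}$, where $L_\chi := H \times^R \BC_\chi$. The divisor of this section is $H$-stable. The bundle $L_\chi$ on $A$ is translation invariant, hence algebraically trivial.
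\end{proof}

\subsection{Supports} \label{subsec: supports}
Decompose $K$ into shifted simple perverse sheaves. Let $L_x \subset H^*(M_x)$ be the stalk, at our general point $x \in Z$, of the sum of the terms with support exactly $Z$. If $i: Z \hookrightarrow B$ is the inclusion, then
$$L_x = \im\big(\mc H^*(i^!K)_x \to \mc H^*(K)_x\big).$$
Indeed, for a simple perverse sheaf with support strictly containing $Z$, the source lies in degrees $> -\dim Z$ and the target in degrees $< -\dim Z$. Thus $L_x$ is preserved by every endomorphism of $K$. The action on the degree $j+d$ part $L_x^{j+d}$ determines the action on the part of $\pH^{j+b}(K)$ with support $Z$.

\begin{prop} \label{prop: L}
The pullback $f^*: H^*(M_x) \to H^*(Y_x)$ maps $L_x$ isomorphically onto
$$\im \beta_x = o_*(H^*(A) \otimes \im \mu).$$
\end{prop}

\begin{proof}
The equality follows from (\ref{eq: retraction}) and (\ref{eq: beta}). As $\beta = f^* f_*$, it remains to show that the stalk of $f_*$ has image $L_x$, and that $f^*$ is injective on $L_x$. Restricting to a normal slice to $Z$ at $x$, we may assume $Z = \{x\}$. Then $L_x^m$ is the image of the morphism of mixed Hodge structures
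$$H^m_{M_x}(M) \to H^m(M_x).$$
The source has weights $\ge m$ and the target has weights $\le m$. So $L_x^m$ is pure of weight $m$, and it is the image of $W_m H^m_{M_x}(M)$. Now $Y_x$ is smooth and projective and surjects onto $M_x$. By \cite[Proposition 8.2.5]{Del}, the kernel of $H^m(M_x) \to H^m(Y_x)$ is $W_{m-1}$. Dually, the image of $H^{m-2d}(Y_x) \to H^m_{M_x}(M)$ is $W_m$. Both assertions follow.
\end{proof}

\begin{cor}[cf.\ {\cite[\S 7.2]{Ngo}}] \label{cor: Ngo}
Let a finite group act on $M$ over $B$, commuting with $G$. Then $L_x \cong H^*(A) \otimes L_x^{2h}$ equivariantly, with trivial action on $H^*(A)$.
\end{cor}

\begin{proof}
The group permutes $S$. The injection $o_*$ is equivariant because it does not depend on the points $y_s$, and it identifies $\im \mu$ with $f^*L_x^{2h}$.
\end{proof}

\section{Compactified Pryms} \label{sec: Prym}
We return to the notation of \S \ref{subsec: main}. We check that $M$ and its fixed loci are $\delta$-regular fibrations in \S \ref{subsec: setup} and \S \ref{subsec: fixed}, and compare them in \S \ref{subsec: pf a}.

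\subsection{The Prym action} \label{subsec: setup}
The morphism $N \to B$ is projective \cite{AK}, and it is flat with integral fibers \cite[Theorem 9]{AIK}. The tensor product map
\begin{equation} \label{eq: torsor}
\J^0(C) \times M \to N
\end{equation}
is the pullback of multiplication by $n$ along the norm, so it is a $\Gamma$-torsor. Hence $\pi$ is flat and projective, with fibers of some pure dimension $h$. Moreover line bundles are dense in each $M_x$.

Let $G$ be the fiberwise identity component of the kernel of the norm on $\J^0(X/B)$. It is a smooth group scheme, open in $M$, and it acts on $M$ commuting with $\Gamma$. If $\nu: \tilde X_x \to X_x$ is the normalization, then the affine part of $G_x$ is
$$R_x = \ker(\nu^*: \J^0(X_x) \to \J^0(\tilde X_x)).$$
Thus $a(x) = h - \delta(x)$.

\begin{lem} \label{lem: Prym regular}
If $M$ is smooth, then $\pi$ is a $\delta$-regular fibration.
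\end{lem}

\begin{proof}
If $L \otimes F \cong F$, then $\nu^*L$ fixes the line bundle $\nu^*F/\text{torsion}$, so $L \in R_x$. Thus stabilizers are affine. By (\ref{eq: torsor}), $N$ is smooth. The Severi inequality \cite[Lemma 4.1]{MS2} says that in this case the closed set $\{x : \delta(x) \ge d\}$ has codimension at least $d$.
\end{proof}

The same argument shows that $c^*\gamma \in R_x$ whenever $x \in B_\gamma$.

\subsection{Fixed loci} \label{subsec: fixed}
Assume now that $\pi$ is good. Fix $\gamma \in \Gamma$ and a component $Z$ of $B_\gamma$, of codimension $d$. By condition (2) and the Severi inequality, $a(x) = h-d$ for general $x \in Z$. The fixed locus $M^\gamma$ is smooth, and (\ref{eq: torsor}) restricts to a $\Gamma$-torsor $\J^0(C) \times M^\gamma_x \to N^\gamma_x$.

\begin{lem} \label{lem: fixed}
(i) For every $x \in Z$, the variety $N_x^\gamma$ is irreducible. Hence $\Gamma$ permutes the irreducible components of $M_x^\gamma$ transitively.\\
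(ii) For general $x \in Z$, the components of $M_x^\gamma$ are closed $G_x$-orbits.
\end{lem}

\begin{proof}
(i) Let $L := c^*\gamma$, and let $p: \hat X = \Spec \bigoplus_{i=0}^{n-1} L^i \to X_x$ be the associated \'etale cyclic cover. Suppose $L \otimes F \cong F$. Since $\End(F) = \BC$, we can scale this isomorphism so that it makes $F$ a $p_*\mc O_{\hat X}$-module. Thus $F = p_*F'$. As $F$ is torsion-free of rank 1, the sheaf $F'$ is torsion-free of rank 1 on a single irreducible component $X'$ of $\hat X$, and $X'$ is birational to $X_x$. The deck group is transitive on components, so we may use the same $X'$ for all $F$. Conversely, every such pushforward is fixed by $\gamma$, since $p^*L$ is trivial. So $N_x^\gamma$ is the image of a compactified Jacobian of the integral, locally planar curve $X'$. The latter is irreducible by \cite{AIK}.

(ii) By generic smoothness $M_x^\gamma$ is smooth, and hence so is $N_x^\gamma$. Since $X_x$ is nodal, $R_x$ is a torus. Each $F \in N_x$ is the pushforward of a line bundle from a partial normalization $X''$, and its stabilizer is $\ker(\J^0(X_x) \to \J^0(X''))$. So the $R_x$-fixed locus of $N_x$ consists of the pushforwards from $\tilde X_x$. This locus is connected, and it lies in $N_x^\gamma$ because $c^*\gamma \in R_x$.

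A torus acting nontrivially on a connected smooth projective variety has disconnected fixed locus, as a general one-parameter subgroup has distinct source and sink \cite{BB}. Therefore $R_x$ acts trivially on $N_x^\gamma$, and $\dim N_x^\gamma = \dim \J^0(\tilde X_x)$. It follows that $M_x^\gamma$ has pure dimension $a(x)$, which is the least possible dimension of an orbit.
\end{proof}

\begin{cor} \label{cor: full support}
Every simple summand of $K' := (R\pi_* \BC_{M^\gamma|_Z})^\Gamma$ has support $Z$.
\end{cor}

\begin{proof}
By condition (1) and Lemma \ref{lem: fixed}(ii), $M^\gamma|_Z \to Z$ is a flat projective morphism of smooth varieties, of relative dimension $h' := h-d$. The locus in $Z$ where $a(x) \le h'-d'$ has codimension at least $d+d'$ in $B$, so at least $d'$ in $Z$. Thus the action of $G|_Z$ makes this morphism a $\delta$-regular fibration.

Let $Z'$ be a support of $K'$. By Corollary \ref{cor: Ngo}, the sheaf $\mc H^{2h'}(K')$ has a nonzero direct summand supported on $Z'$. But Lemma \ref{lem: fixed}(i) shows that the trace map $\mc H^{2h'}(K') \to \BC_Z$ is an isomorphism on every stalk. Hence $Z' = Z$.
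\end{proof}

\subsection{Proof of Theorem \ref{thm: main}(a)} \label{subsec: pf a}
Keep $\gamma$ and $Z$ as above. Choose a closed subvariety $D \subset M^\gamma|_Z$ that is generically finite and dominant over $Z$. Let $\Theta$ be the closure of the image of
$$G \times_B D \to M \times_B M^\gamma|_Z, \qquad (g,m) \mapsto (g, gm).$$
This is a correspondence of degree $-d$. Restricting it to the $\kappa$-component and projecting to the invariants, we get
$$\theta: (R\pi_* \BC_M)_\kappa|_Z \to K'[-2d].$$
It is enough to prove that $\theta$ is an isomorphism. Indeed, the components $Z$ of $B_\gamma$ are disjoint, and $(R\pi_*\BC_M)_\kappa$ is supported on their union. Taking cohomology and summing over $Z$ then gives the isomorphism in (a). It respects mixed Hodge structures because it is induced by algebraic cycles that are proper over $M^\gamma$.

By condition (2) and Corollary \ref{cor: full support}, the source and target of $\theta$ are sums of shifted simple perverse sheaves with support $Z$. So we need only check the stalk at a general $x \in Z$. We use the notation of \S \ref{subsec: orbits} for $M$ and $Z$.

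\textbf{The source.} The set $S$ indexes the irreducible components of $M_x$. Since line bundles are dense in $M_x$ and $R_x$ is connected,
$$S = \pi_0\big(\ker(\J^0(\tilde X_x) \to \J^0(C))\big) = \operatorname{coker}\big(H_1(\tilde X_x, \BZ) \to H_1(C, \BZ)\big),$$
and $\Gamma = H_1(C, \BZ/n\BZ)$ acts through the natural surjection onto $S$ (cf.\ \cite{HP}). Up to inversion, $\kappa$ is the monodromy character of the torsion line bundle $\gamma$. This bundle is trivial on $\tilde X_x$, so $\kappa$ factors through $S$. Thus $\ell := (\BC^S)_\kappa = H^{2h}(M_x, \BC)_\kappa$ is a line, spanned by a function with no zeros.

By condition (2) we have $H^*(M_x, \BC)_\kappa = (L_x \otimes \BC)_\kappa$. By Proposition \ref{prop: L} and the equivariance of $o_*$, the map $f^*$ identifies this space with $o_*(H^*(A) \otimes \ell)$. Let $Y_0$ be the component of $Y_x$ containing $G_x$, and let $o_0: A \to Y_0$ be the restriction of $o$. We conclude that pullback to $Y_0$ is an isomorphism
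$$H^*(M_x, \BC)_\kappa \xrightarrow{\ \sim\ } o_{0*} H^*(A, \BC).$$

\textbf{The map.} Let $m \in M_x^\gamma$. By Lemma \ref{lem: fixed}(ii), the orbit $G_x m$ is an abelian variety and a connected component of $M_x^\gamma$. So the rational map $g \mapsto gm$ extends to an equivariant morphism $\psi_m: Y_0 \to G_x m$. By construction, $\theta_x$ is pullback to $Y_0$, followed by $\sum_{m \in D_x} \psi_{m*}$, followed by averaging over $\Gamma$. All the $m$ contribute the same map, because $G_x \times \Gamma$ is transitive on $M_x^\gamma$ and $G_x$ acts trivially on cohomology.

Now $\psi_m \circ o_0$ is an isogeny up to translation, so $\psi_{m*}$ maps $o_{0*}H^*(A)$ isomorphically onto $H^*(G_x m)$. Finally, averaging is an isomorphism $H^*(G_x m) \to H^*(M_x^\gamma)^\Gamma$, since $\Gamma$ is transitive on components and the stabilizer of a component acts on it by translations. So $\theta_x$ is an isomorphism. \qed

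\section{Projectors} \label{sec: projectors}
Let $\pi: M \to B$ be any $\delta$-regular fibration. The algebra $\mc R := \Corr^0_B(M,M)$ acts on the semisimple perverse sheaf $\mc P := \bigoplus_i \pH^{i+b}(K)$, preserving each degree and each support. In \S \ref{subsec: nil} we show that the kernel of this action is a nil ideal. In \S \ref{subsec: alg} we show that its image contains the required projectors.

\subsection{Nilpotence} \label{subsec: nil}

\begin{prop} \label{prop: nil}
If $\alpha \in \mc R$ acts by zero on $\mc P$, then $\alpha$ is nilpotent.
\end{prop}

\begin{proof}
First note that $\alpha$ acts nilpotently on $K$, since $K$ is bounded. Choose a minimal closed subset $B' \subset B$ such that some power of $\alpha$ vanishes over $B \setminus B'$, and replace $\alpha$ by that power. Suppose $B'$ is nonempty. Let $Z$ be an irreducible component of $B'$, and remove the other components from $B$.

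By the localization sequence, $\alpha$ comes from $(M \times_B M)|_Z$. As $Y \times_B Y$ maps properly onto this set, we can write
$$\alpha = (f \times f)_*\alpha' = f_* \circ \alpha' \circ f^*, \qquad \alpha' \in \Corr_B^{-d}(Y,Y).$$
Put $\sigma := \alpha' \circ \beta \in \Corr^0_B(Y,Y)$. Then
\begin{equation} \label{eq: powers}
\sigma^{k+1} = \alpha' f^* \alpha^k f_*, \qquad \alpha^{k+1} = f_* \sigma^k \alpha' f^*.
\end{equation}

Let $x \in Z$ be general. By the first identity, $\sigma_x$ acts nilpotently on $H^*(Y_x)$. By Proposition \ref{prop: orbits}, $\sigma_x$ is algebraically equivalent to a composite $v \circ u$, where $u$ is a degree 0 correspondence from $Y_x$ to a finite (possibly empty) disjoint union of copies of $A$, and $v$ goes back. Then $u \circ v$ also acts nilpotently on cohomology, so it is nilpotent by the second part of (F1). Hence $v \circ u$ is nilpotent, and a power of $\sigma_x$ is algebraically trivial. By the first part of (F1), $\sigma_x$ is nilpotent.

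This holds for all $x$ in a dense open subset of $Z$, and such a set is not a countable union of proper closed subsets. So by (F2), some $\sigma^k$ vanishes over a dense open subset of $Z$. By the second identity in (\ref{eq: powers}), $\alpha^{k+1}$ vanishes away from a proper closed subset of $Z$. This contradicts the minimality of $B'$.
\end{proof}

\subsection{Algebraicity} \label{subsec: alg}
Let $\varepsilon_{Z,i} \in \End(\mc P)$ be the projector onto the part of $\pH^{i+b}(K)$ with support $Z$.

\begin{prop} \label{prop: algebraic}
Each $\varepsilon_{Z,i}$ is induced by an element of $\mc R$.
\end{prop}

\begin{proof}
We use induction on $\dim Z$. We may assume that $Z$ is a support of $K$, so that $a = h-d$ by Propositions \ref{prop: orbits} and \ref{prop: L}. Let $x \in Z$ be very general, and choose $\mu' \in \End(\BQ^S)$ with $\mu \mu' \mu = \mu$. Write $\mathrm{pr}_k$ for the projection onto cohomological degree $k$. On $H^*(A)$ it is algebraic, being a polynomial in pullback by multiplication by 2. Thus
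$$\alpha'_x := r^{-2a}\, \phi^* \circ (\mathrm{pr}_{i-d} \otimes \mu') \circ \phi_*$$
is an algebraic class on $Y_x \times Y_x$. By (\ref{eq: retraction}) and (\ref{eq: beta}), it satisfies
\begin{equation} \label{eq: inverse}
\beta_x \alpha'_x \beta_x = o_* (\mathrm{pr}_{i-d} \otimes \mu)\, o^* = \mathrm{pr}_{i+d} \circ \beta_x
\end{equation}
on $H^*(Y_x)$. Since $\beta_x$ is monodromy invariant, the equality of the outer terms persists when we average $\alpha'_x$ over its monodromy orbit. By (F2), after taking closures, we may therefore assume that $\alpha'_x$ is the restriction of some $\alpha' \in \Corr^{-d}_B(Y,Y)$.

Put $\alpha := f_* \alpha' f^* \in \mc R$. We have $f^* \alpha = \beta \alpha' f^*$, so Proposition \ref{prop: L} and (\ref{eq: inverse}) show that $\alpha$ acts on $L_x$ as $\mathrm{pr}_{i+d}$. Hence $\alpha$ agrees with $\varepsilon_{Z,i}$ on the part of $\mc P$ with support $Z$. It kills the parts whose support is not contained in $Z$, since it vanishes over $B \setminus Z$. Therefore, on $\mc P$,
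$$\varepsilon_{Z,i} = \alpha \circ \Big(1 - \sum_{Z' \subsetneq Z} \sum_j \varepsilon_{Z',j}\Big),$$
and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}(b)}
By Lemma \ref{lem: Prym regular}, the two propositions apply to $\pi$. A finite system of orthogonal idempotents with sum 1 lifts modulo any nil ideal. So the nonzero $\varepsilon_{Z,i}$ lift to orthogonal projectors $\mf e_{Z,i} \in \mc R$ with sum $[\Delta_M]$. The realization of $\mf e_i := \sum_Z \mf e_{Z,i}$ is a direct summand of $K$ whose only perverse cohomology sheaf is $\pH^{i+b}(K)$, in degree $i+b$. It is therefore isomorphic to $\pH^{i+b}(K)[-i-b]$. \qed

\begin{rmk} \label{rmk: characters}
The $\varepsilon_{Z,i}$ commute with $\Gamma$, so by averaging they lie in the image of the centralizer of $\Gamma$ in $\mc R$. Lifting inside this subalgebra, we may assume that the $\mf e_i$ commute with $\Gamma$. Multiply $\sum_{i \le k} \mf e_i$ and $\sum_{i > k} \mf e_i$ by the idempotents of the characters in $\BC[\Gamma]$. This gives orthogonal projectors with sum $[\Delta_M]$, which realize $(K_{\le k})_\kappa \to K$ and $K \to (K_{>k})_\kappa$ over $\BC$. Here $k$ may depend on $\kappa$.
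\end{rmk}

\section{Multiplicativity} \label{sec: mult}
This section uses only Definition \ref{defn: regular}. Its goal is the following statement.

\begin{thm} \label{thm: mult}
For a $\delta$-regular fibration, the composite
$$K_{\le i} \otimes K_{\le j} \to K \otimes K \xrightarrow{\ \cup\ } K \to K_{>i+j}$$
is zero in $D^b_c(B)$.
\end{thm}

In \S \ref{subsec: Koszul} we restate this as the vanishing of a trilinear form, and factor that form through a complex $Q$. We bound the stalks of $Q$ in \S \ref{subsec: stalks} and conclude in \S \ref{subsec: pf c}. We may use real coefficients, and we put $w := 2h-1$.

\subsection{A Koszul complex} \label{subsec: Koszul}
By Verdier duality, cup product and integration along $\pi$ give a perfect pairing $K \otimes K \to \BR_B[-2h]$, under which $K_{>k}$ is dual to $K_{\le w-k}$. So we must show that the triple product
$$t: K \otimes K \otimes K \to \BR_B[-2h]$$
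vanishes on $K_{\le i} \otimes K_{\le j} \otimes K_{\le l}$ when $i+j+l = w$. Let $\Delta: B \to B^3$ be the diagonal. Since $K_{\le i} \boxtimes K_{\le j} \boxtimes K_{\le l}$ lies in perverse degrees $\le w+3b$, it is enough to show that
\begin{equation} \label{eq: goal}
t \text{ vanishes on } \Delta^{-1}\, \ptau_{\le w+3b}(K^{\boxtimes 3}).
\end{equation}

We represent $K^{\boxtimes 3}$ by the direct image $\Omega$ on $B^3$ of the $C^\infty$ de Rham complex of $M^3$. We represent $\BR_B$ by the complex $\mc D$ of currents. Then $t$ is the chain map $\Delta^{-1}\Omega \to \mc D[-2h]$ that restricts a form to the diagonal $M \subset M^3$ and pushes it forward to $B$. We also need perverse truncation on the level of complexes.

\begin{lem} \label{lem: truncation}
There are a linear functor $T$ on bounded below complexes of sheaves on open subsets of $B^3$, commuting with restriction, and a natural chain map $TF \to F$, which represents $\ptau_{\le w+3b}F \to F$ whenever $F$ is a shift of $\Omega$.
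\end{lem}

\begin{proof}
This is the gluing construction of \cite[\S 1.4]{BBD}. Fix a Whitney stratification of $B^3$ adapted to $\Omega$. Let $u_j$ be the inclusion of the union of the strata of codimension $\le j$, and let $\mc G$ denote the Godement resolution. Put
$$T_jF := \operatorname{Cone}\big(F \to u_{j*}\, \mc G\, \tau_{>w+j}\, u_j^{-1}F\big)[-1], \qquad T := T_{3b} \circ \cdots \circ T_0.$$
By induction, after step $j$ there is no cohomology above degree $w+i$ on the strata of codimension $i \le j$. The cone of step $j$ is $Ru_{j*}$ of a complex supported on the strata of codimension $j$ and concentrated in degrees $> w+j$. So $TF$ lies in perverse degrees $\le w+3b$, and the cone of $TF \to F$ lies in perverse degrees $> w+3b$.
\end{proof}

For $p \ge 0$ put $E_p := \Delta^{-1} T(\Omega[p])$. For $x \in B$, write $H^q := H^q(M_x^3, \BR)$. Let $P_iH^q$ be the degree $q$ stalk of $\ptau_{\le i+3b}(K^{\boxtimes 3})$ at $\Delta(x)$. It is a subspace of $H^q$ by the decomposition theorem, and
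\begin{equation} \label{eq: stalk}
\mc H^m(E_p)_x = P_{w+p}H^{m+p}.
\end{equation}

Let $\Lambda$ be the sheaf of holomorphic sections of $\operatorname{Lie}(G/B)$ killed by the exponential map, and put $\mf t := \Lambda \otimes \BR$. Since the exponential map is a local biholomorphism, $\Lambda_x = H_1(G_x, \BZ)$. A section $v \in \Lambda(V)$ defines a circle action on $\pi^{-1}(V)$ over $V$, hence a diagonal action on $\pi^{-1}(V)^3$ over $V^3$. Let $\av_v$ denote averaging over this circle, and $\iota_v$ contraction with its vector field. By Cartan's formula, we have chain maps over $V^3$
$$\av_v: \Omega[p] \to \Omega[p], \qquad \partial_v := \iota_v \av_v: \Omega[p] \to \Omega[p-1].$$
As $G$ is commutative, the idempotents $\av_v$ commute with each other and with all $\partial_{v'}$. The $\partial_v$ anticommute, and $(\partial_{v+v'} - \partial_v - \partial_{v'})\av_v \av_{v'} = 0$. By functoriality, these operators act on the $E_p|_V$ with the same relations.

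Let $\bar E_p$ be the quotient of $E_p$ by the images of $1-\av_v$, for all local sections $v$ of $\Lambda$. Its stalk at $x$ is isomorphic to the image of the idempotent $\prod \av_{v}$, where $v$ runs over a basis of $\Lambda_x$. Averaging is the identity on $H^*$, so (\ref{eq: stalk}) shows that $E_p \to \bar E_p$ is a quasi-isomorphism. On $\bar E_p$ the operator $\partial_v$ is additive in $v$. We can therefore form the direct sum total complex
$$Q := \operatorname{Tot}\big(\cdots \to \Sym^2 \mf t \otimes \bar E_2 \to \mf t \otimes \bar E_1 \to \bar E_0\big),$$
with $\Sym^p \mf t \otimes \bar E_p$ in column $-p$ and horizontal differential
$$v_1 \cdots v_p \otimes \omega \mapsto \sum_k v_1 \cdots \widehat{v_k} \cdots v_p \otimes \partial_{v_k}\omega.$$

The circle actions preserve the diagonal $M \subset M^3$ and the fibers of $\pi$. Hence $t \circ \av_v = t$. Also $t \circ \partial_v = 0$: for a test form $\lambda$ on $B$, the integrand $\iota_v\omega \wedge \pi^*\lambda$ equals $\iota_v(\omega \wedge \pi^*\lambda)$, and $\omega \wedge \pi^*\lambda$ has degree greater than $\dim_\BR M$. So $t$ extends by zero on the columns $p > 0$, and the map in (\ref{eq: goal}) factors as
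\begin{equation} \label{eq: factor}
E_0 \to Q \to \mc D[-2h].
\end{equation}

\subsection{The stalks} \label{subsec: stalks}

\begin{prop} \label{prop: stalk bound}
We have $\mc H^k(Q)_x = 0$ for $k > 2w - 2a(x)$.
\end{prop}

\begin{proof}
Put $a := a(x)$. The filtration of $Q_x$ by columns is bounded below and exhaustive. So by (\ref{eq: stalk}) there is a convergent spectral sequence with first page
$$\Sym^p \mf t_x \otimes P_{w+p}H^{m+p} \Longrightarrow \mc H^{m-p}(Q)_x.$$
Fix $m$, and put $e := m-w$ and $F^q := P_{q-e}H^q$. Row $m$ consists of the terms $\Sym^p \mf t_x \otimes F^{m+p}$ of the Koszul complex $\Sym \mf t_x \otimes F$. We need two properties of $F = \bigoplus_q F^q$.

First, $F^q = 0$ for $q < 2e$. Indeed, relative hard Lefschetz for $M^3 \to B^3$ identifies $\operatorname{Gr}^P_i H^q$ with a subquotient of $H^{q+2(3h-i)}$. This group vanishes for $q > 2i$, since $M_x^3$ has complex dimension $3h$. So $P_iH^q = 0$ for $q > 2i$, and we take $i = q-e$.

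Second, choose $v_1, \ldots, v_{2a} \in \Lambda_x$ mapping to a basis of $H_1(A_x, \BR)$. Let $\mf t' \subset \mf t_x$ be their span, and write $\partial_i := \partial_{v_i}$. We claim that $F$ is free over $\bigwedge \mf t'$, with generators in degrees $\ge 2e+2a$. This is a form of Ng\^o's freeness property; the use of a K\"ahler class to prove it also appears in \cite{dCKS}. The $\partial_i$ are graded derivations of $H^*$. If $\eta \in H^2$ is ample, the matrix of locally constant functions $\partial_i \partial_j \eta \in H^0$ is invertible. To see this, restrict to a closed orbit in each connected component of $M_x^3$: there the matrix is that of a polarization of an abelian variety isogenous to $A_x$. Taking combinations of the $\partial_j \eta$, we find
$$\xi_1, \ldots, \xi_{2a} \in H^1 \quad \text{with} \quad \partial_i \xi_j = \delta_{ij}.$$
Near $\Delta(x)$, the operators $\partial_i$ and $\xi_j \cup -$ come from morphisms $K^{\boxtimes 3} \to K^{\boxtimes 3}[-1]$ and $K^{\boxtimes 3} \to K^{\boxtimes 3}[1]$. So they map $P_k$ to $P_{k-1}$ and $P_{k+1}$ respectively, and both preserve $F$. They satisfy the Clifford relations $\partial_i \xi_j + \xi_j \partial_i = \delta_{ij}$. Hence
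$$F = \textstyle\bigwedge(\xi_1, \ldots, \xi_{2a}) \otimes F', \qquad F' := F \cap \bigcap_i \ker \partial_i.$$
Thus $F$ is free over $\bigwedge \mf t'$ on $\xi_1 \cdots \xi_{2a}F'$, which lies in degrees $\ge 2e+2a$ by the first property.

By freeness, the projection
$$\Sym \mf t_x \otimes F \to \Sym(\mf t_x/\mf t') \otimes F/\mf t'F$$
is a quasi-isomorphism of Koszul complexes. So row $m$ is exact at $\Sym^p \mf t_x \otimes F^{m+p}$ unless $m+p \ge 2(m-w)+2a$, that is, unless $m-p \le 2w-2a$.
\end{proof}

\subsection{Proof of Theorems \ref{thm: mult} and \ref{thm: main}(c)} \label{subsec: pf c}
By (\ref{eq: factor}), it is enough to show that $\Hom(Q, \BR_B[-2h]) = 0$ in the derived category of sheaves on $B$. The truncation $\tau_{<2h}Q$ has no nonzero map to $\BR_B[-2h]$, and the cohomology of $Q$ is bounded above. So we need only show that
$$\Hom(\mc H^k(Q), \BR_B[k-2h]) = 0 \qquad \text{for } k \ge 2h.$$
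By Proposition \ref{prop: stalk bound}, the stalk $\mc H^k(Q)_x$ vanishes unless $2(h - a(x)) \ge k-2h+2$. By $\delta$-regularity, $\mc H^k(Q)$ is therefore supported on a closed algebraic subset $i: Z \hookrightarrow B$ with $2\codim Z > k-2h$. As $B$ is smooth, $i^! \BR_B$ lies in degrees $\ge 2 \codim Z$, so the group vanishes. This proves Theorem \ref{thm: mult}.

By Lemma \ref{lem: Prym regular}, the theorem applies to a good compactified Prym fibration. Taking cohomology, we find that $P_iH^*(M) \cup P_jH^*(M)$ lies in the kernel of $H^*(M) \to H^*(B, K_{>i+j})$. This kernel is $P_{i+j}H^*(M)$. \qed

\begin{thebibliography}{FMSS}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \textit{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), 1--12.
\bibitem[AK]{AK} A. Altman, S. Kleiman, \textit{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
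\bibitem[ACLS]{ACLS} G. Ancona, M. Cavicchi, R. Laterveer, G. Sacc\`a, \textit{Relative and absolute Lefschetz standard conjectures for some Lagrangian fibrations}, arXiv:2304.00978.
\bibitem[Ari]{Ari} D. Arinkin, \textit{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \textit{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[Bri]{Bri} M. Brion, \textit{Some basic results on actions of non-affine algebraic groups}, in Symmetry and spaces, Progr. Math. 278 (2010); arXiv:math/0702518.
\bibitem[CH]{CH} A. Corti, M. Hanamura, \textit{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000).
\bibitem[dCKS]{dCKS} M. A. de Cataldo, Y.-J. Kim, C. Schnell, \textit{Meromorphic group actions and the support theorem for Lagrangian fibrations}, arXiv:2607.12312.
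\bibitem[dCM1]{dCM1} M. A. de Cataldo, L. Migliorini, \textit{The Chow motive of semismall resolutions}, Math. Res. Lett. 11 (2004).
\bibitem[dCM2]{dCM2} M. A. de Cataldo, L. Migliorini, \textit{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[Del]{Del} P. Deligne, \textit{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[Ful]{Ful} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, \textit{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).
\bibitem[HP]{HP} T. Hausel, C. Pauly, \textit{Prym varieties of spectral covers}, Geom. Topol. 16 (2012).
\bibitem[HT]{HT} T. Hausel, M. Thaddeus, \textit{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem[Kim]{Kim} S.-I. Kimura, \textit{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).
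\bibitem[Kol]{Kol} J. Koll\'ar, \textit{Lectures on resolution of singularities}, Ann. of Math. Studies 166, 2007.
\bibitem[Lar]{Lar} A. Larsen, \textit{Fourier duality on compactified Prym fibrations}, arXiv:2609.31604.
\bibitem[MS1]{MS1} D. Maulik, J. Shen, \textit{Endoscopic decompositions and the Hausel-Thaddeus conjecture}, Forum Math. Pi 9 (2021).
\bibitem[MS2]{MS2} D. Maulik, J. Shen, \textit{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27 (2023).
\bibitem[MSY1]{MSY1} D. Maulik, J. Shen, Q. Yin, \textit{Perverse filtrations and Fourier transforms}, arXiv:2308.13160.
\bibitem[MSY2]{MSY2} D. Maulik, J. Shen, Q. Yin, \textit{Algebraic cycles and Hitchin systems}, arXiv:2407.05177.
\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, \textit{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Voe]{Voe} V. Voevodsky, \textit{A nilpotence theorem for cycles algebraically equivalent to zero}, Int. Math. Res. Not. (1995).
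\bibitem[Voi1]{Voi1} C. Voisin, \textit{Remarks on zero-cycles of self-products of varieties}, in Moduli of vector bundles, Dekker, 1996.
\bibitem[Voi2]{Voi2} C. Voisin, \textit{Chow rings, decomposition of the diagonal, and the topology of families}, Ann. of Math. Studies 187, 2014.
\bibitem[WWY]{WWY} B. Wang, S. Wang, C. Yu, \textit{Compatibility of perverse truncation of Ng\^o fibrations}, arXiv:2610.39945.
\bibitem[Wen]{Wen} X. Wen, \textit{Multiplicativity of the perverse filtration in the $\mathrm{SL}_n$ case}, arXiv:2610.03096.
\bibitem[Yun]{Yun} Z. Yun, \textit{Langlands duality and global Springer theory}, Compos. Math. 148 (2012).
\end{thebibliography}
\end{document}
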